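# Generic ergodicity in nonpositive curvature: analytic manifolds and a classification in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that ergodic measures are generic for the geodesic flow of every closed real-analytic rank one manifold of nonpositive curvature. For closed smooth three-manifolds of nonpositive curvature, we prove that they are generic if and only if the universal cover contains no open Riemannian product with a complete factor. In both settings genericity is equivalent to specification for the whole flow. We also remove the openness assumption and the curvature bound from Mella's theorem on weakly regular vectors, and we answer his maximality question in the negative.

## 1. Introduction

Throughout, $M=X/\Gamma$ is a connected complete smooth manifold of nonpositive sectional curvature and dimension at least two. Here $X$ is the universal cover, and $g^t$ is the geodesic flow on $T^1M$.

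The *rank* of a vector is the dimension of the space of parallel Jacobi fields along its geodesic. Vectors of rank one are *regular*, and the others are *singular*. The manifold has *rank one* if it has a regular vector. Let $\Omega$ be the nonwandering set, and let $\Omega_{NF}\subset\Omega$ consist of the vectors whose lifts bound no flat strip.

Write $\mathcal M(A)$ for the invariant probability measures giving full mass to $A$, and $\mathcal P$ for those carried by a regular periodic orbit. We say that *ergodicity is generic on $A$* if the ergodic measures form a dense $G_\delta$ in $\mathcal M(A)$.

Following Mella, call $v\in T^1X$ *weakly regular* if for every $\varepsilon>0$ there are lifts $w,w'$ of vectors of $\Omega_{NF}$ whose geodesics satisfy
$$d(c_w(t),c_v(t))<\varepsilon,\qquad d(c_{w'}(-t),c_v(-t))<\varepsilon\qquad\text{for all large }t.$$
Let $\mathcal R_w\subset T^1M$ be the image of the set of these vectors. Mella uses the Sasaki distance. His set is contained in ours, and the two agree when the curvature is bounded below [Me2, §2.1].

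### Previous results

- Sigmund [Si] proved that ergodicity is generic on $T^1M$ when $M$ is closed and negatively curved.
- Coudène and Schapira [CS14] proved genericity on $\Omega_{NF}$ when this set is open in $\Omega$ and contains three periodic orbits. For closed orientable surfaces of genus at least two, they showed that genericity on $T^1M$ is equivalent to the absence of flat strips. They left open the case of flat strips of intermediate dimension in higher-dimensional manifolds.
- Mella [Me2, Proposition B] proved that $\mathcal M(\mathcal R_w)$ lies in the closure of the periodic measures on $\Omega_{NF}$, and that ergodicity is generic on $\mathcal R_w$. He assumes that the curvature is bounded below, and that $\Omega_{NF}$ is open in $T^1M$ and contains three periodic orbits. He verified $\mathcal R_w=T^1M$ for one example containing a flat torus, due to Heintze. He asked whether every ergodic measure in that closure is carried by $\mathcal R_w$.
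- Extending [CS11], Mella [Me1] showed that genericity fails if the metric is a product on a tubular neighbourhood of a complete embedded submanifold containing a closed geodesic, and some other closed geodesic avoids the closure of that submanifold.
- Burns, Climenhaga, Fisher and Thompson [BCFT, Theorem 4.1] proved specification on closed rank one manifolds for orbit segments whose two ends are uniformly regular.

The recent papers [LL] and [RRW] concern ergodicity of the Liouville measure. That is a different question, and we do not use them.

### New results

The flow has *specification* if for every $\varepsilon>0$ there is $\tau$ with the following property. For any $v_1,\dots,v_m\in T^1M$ and $T_1,\dots,T_m\ge0$ there are a vector $p$ and times $s_i$ such that
$$0\le s_{i+1}-s_i-T_i\le\tau,\qquad d(g^{s_i+t}p,g^tv_i)\le\varepsilon\quad(0\le t\le T_i).$$
This is also called weak specification.

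**Theorem A.** *Let $M$ be closed and real-analytic, of any dimension. Then ergodicity is generic on $T^1M$ if and only if $M$ has rank one. In that case the flow has specification, and $\mathcal P$ is dense in $\mathcal M(T^1M)$.*

Analytic rank one manifolds can contain flat tori [Sc]. Theorem A makes no assumption on the flats.

A *product region* is an open subset of $X$ isometric to $Z\times Y$, where $Z$ and $Y$ are connected of positive dimension and $Y$ is complete.

**Theorem B.** *For a closed smooth three-manifold of nonpositive curvature, the following are equivalent:*

1. *ergodicity is generic on $T^1M$;*
2. *$\mathcal P$ is dense in $\mathcal M(T^1M)$;*
3. *the flow has specification;*
4. *$\mathcal R_w=T^1M$;*
5. *$X$ contains no product region.*

These results rest on the next two theorems. Say that $M$ satisfies **(R)** if it has a closed regular geodesic and the limit set $\Lambda$ of $\Gamma$ is infinite. Every closed rank one manifold satisfies (R), with $\Lambda=\partial X$ [Ba82]. Mella's hypotheses also imply (R), by Remark 2.2.

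**Theorem C.** *If $M$ satisfies (R), then $\mathcal R_w$ is a $G_\delta$ set, $\mathcal P$ is dense in $\mathcal M(\mathcal R_w)$, and ergodicity is generic on $\mathcal R_w$.*

For $\xi\in\partial X$, let $v_\xi(x)$ be the unit vector at $x$ pointing to $\xi$. Put
$$\mathrm{Sing}_\xi=\{x\in X: v_\xi(x)\text{ is singular}\}.$$

**Theorem D.** *For a closed rank one manifold, the following are equivalent:*

- *(a) $\mathrm{Sing}_\xi$ has empty interior for every $\xi$;*
- *(b) $\mathcal R_w=T^1M$;*
- *(c) the flow has specification.*

*They hold if every flat strip lies in a flat plane. They also hold if the union of all flat strips has empty interior in $X$.*

Finally, we answer Mella's question.

**Theorem E.** *There is a closed rank one three-manifold with $\Omega_{NF}$ open, and an ergodic measure $\mu\in\overline{\mathcal P}$ on its unit tangent bundle, such that $\mu(\mathcal R_w)=0$.*

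For smooth non-analytic metrics in dimension at least four, we characterize specification but obtain only a sufficient condition for genericity.

## 2. Preliminaries

We use the standard facts in [Ba95]. Write $\overline X=X\cup\partial X$, let $\pi v$ be the footpoint of $v$, and put $v^\pm=c_v(\pm\infty)$. On $T^1X$ we use the distance $\max_{0\le t\le1}d(c_v(t),c_w(t))$, and on $T^1M$ its quotient. The regular set is open and invariant.

Two lines at bounded distance are *parallel*. If they are distinct, they bound a flat strip and are singular. The union $P(v)$ of the lines parallel to $c_v$ is closed and convex, and splits as $Z\times\mathbb R$.

The Busemann function $b_\xi$ is convex and $C^2$, its Hessian is continuous in $(x,\xi)$, and $v_\xi=-\nabla b_\xi$. Let $\varphi_t=\varphi_t^\xi$ be the flow of $v_\xi$, and call its orbits *$\xi$-lines*. For $t\ge0$ the map $\varphi_t$ is 1-Lipschitz. The field $t\mapsto d\varphi_t(w)$ is the unique Jacobi field with initial value $w$ that is bounded for $t\ge0$.

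Write $P_\xi(x)=P(v_\xi(x))$. We will twice use the following observation.

**(2.1)** If $t_j\to\infty$ and $d(z_j,\varphi_{-t_j}x)\le\rho$, then the sequence $\varphi_{t_j}z_j$ is bounded, and its limit points lie in $P_\xi(x)$.

Indeed, a limit point $y$ satisfies $d(\varphi_ty,\varphi_tx)\le\rho$ for all $t\in\mathbb R$.

The next lemma is the constant-rank argument of Ballmann, Brin and Eberlein [BBE], applied to a single $\xi$.

**Lemma 2.1.** *Every nonempty open subset of $\mathrm{Sing}_\xi$ contains a ball $L$ on which $v_\xi$ has constant rank $k\ge2$. The spaces $E(x)\subset T_xX$ of initial values of parallel Jacobi fields form a continuous distribution on $L$. Moreover:*

1. *$P_\xi(x)\subset\exp_xE(x)$;*
2. *every $C^1$ curve in $L$ through $x$ that is tangent to $E$ lies in $P_\xi(x)$;*
3. *every $w\in E(x)$ is the initial velocity of such a curve.*

*In particular, every $\xi$-line meeting $L$ bounds a flat strip.*

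*Proof.* Limits of parallel Jacobi fields are parallel Jacobi fields. So the rank is constant near a point where it is minimal, and $E$ is continuous there.

A flat strip carries parallel Jacobi fields, which gives (1). For $w\in E(x)$ the field $d\varphi_t(w)$ is parallel. Hence every $\varphi_t$ preserves the length of curves tangent to $E$, which gives (2). For (3), extend $w$ to a continuous section of $E$ and apply Peano's existence theorem. ∎

**Remark 2.2.** Suppose that $\Omega_{NF}$ is open in $T^1M$ and contains three periodic orbits. By Lemma 2.1 it contains a regular vector. The closing lemma [CS14, Lemma 4.6] then gives a closed regular geodesic. If $\Lambda$ were finite, this would be the only closed geodesic. Hence (R) holds.

Under (R) we have the following facts, due to Ballmann. See [Ba95, Lemmas III.3.1 and III.3.3], [Ba82] and [LP, §§2–3]. A segment is called regular if its complete geodesic is regular.

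**(F1)** Suppose $w$ bounds no flat strip, and let $\varepsilon>0$. There are neighbourhoods $U\ni w^-$ and $V\ni w^+$ in $\overline X$ such that each point of $U$ is joined to each point of $V$ by a geodesic, and all these geodesics meet $B(\pi w,\varepsilon)$. If $w$ is regular and $U,V$ are small, they are all regular.

**(F2)** Suppose $\gamma\in\Gamma$ has a regular axis with endpoints $\gamma^\pm$. Every other point of $\partial X$ is joined to $\gamma^-$ by a regular geodesic. For neighbourhoods $U\ni\gamma^-$ and $V\ni\gamma^+$, we have $\gamma^N(\overline X\setminus U)\subset V$ for large $N$.

Here regularity holds because $\gamma$-translates of the geodesic accumulate on the axis.

**(F3)** $\Gamma$ acts minimally on $\Lambda$.

Consequently, if $U,V\subset\overline X$ are open and meet $\Lambda$, then
$$\gamma U\cup V=\overline X\quad\text{for some }\gamma\in\Gamma.\tag{2.2}$$
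To see this, choose $\alpha,\beta$ with regular axes such that $\alpha^-\in U$ and $\beta^+\in V$. Choose $\gamma_0$ with $\gamma_0\alpha^+\ne\beta^-$, and take $\gamma=\beta^N\gamma_0\alpha^N$ for large $N$.

By Eberlein's criterion [Eb], $v$ projects to $\Omega$ exactly when $\gamma_jo\to v^+$ and $\gamma_j^{-1}o\to v^-$ for some sequence $\gamma_j\in\Gamma$ and some $o\in X$. By (2.2), this means exactly that $v^\pm\in\Lambda$.

## 3. Gluing orbit segments: proof of Theorem C

Assume (R). An *$\varepsilon$-gate* is a triple $(U,x,V)$, where $x\in X$ and $U,V$ are open subsets of $\overline X$ meeting $\Lambda$, such that:

- $\overline U$ and $\overline V$ are disjoint and homeomorphic to closed balls;
- each point of $\overline U$ is joined to each point of $\overline V$ by a geodesic, and all these geodesics are regular and meet $B(x,\varepsilon)$.

By (F1), small truncated cones about the endpoints of a regular nonwandering vector $w$ form a gate with $x=\pi w$.

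A vector $v$ with $d(\pi v,x)<\varepsilon$ *enters* through the gate if $v^+\in V$, and *exits* through it if $v^-\in U$. Let $\mathrm{In}_\varepsilon$ and $\mathrm{Out}_\varepsilon$ be the open sets of vectors of $T^1M$ having a lift that enters, respectively exits, through some $\varepsilon$-gate.

**Lemma 3.1.** *If $v\in\mathcal R_w$, then $g^tv\in\mathrm{In}_\varepsilon$ and $g^{-t}v\in\mathrm{Out}_\varepsilon$ for all large $t$. The set $\mathcal R_w$ is a $G_\delta$.*

*Proof.* Lift $v$. Take a nonwandering $w$ bounding no flat strip, with $w^+=v^+$ and $d(c_w(t_0),c_v(t_0))<\varepsilon$ for some $t_0$. By (F3), endpoints of regular axes accumulate at $w^-$. Join them to $v^+$. By (F1) and (F2), we may then replace $w$ by a regular vector with the same properties. For $t\ge t_0$, the vector $g^tv$ enters through a gate at $g^tw$. Exits are treated symmetrically.

Conversely, suppose that $v$ is nonwandering and $g^tv$ enters through $(U,x,V)$. A geodesic from $U\cap\Lambda$ to $v^+$ is regular and nonwandering, and is eventually $2\varepsilon$-close to $c_v$. Thus $\mathcal R_w$ is the set of vectors of $\Omega$ whose orbit meets both $\mathrm{In}_{1/j}$ and $\mathrm{Out}_{1/j}$ for every $j$. This is a $G_\delta$ condition. ∎

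**Lemma 3.2.** *Let $A\subset\mathrm{In}_\varepsilon$ and $A'\subset\mathrm{Out}_\varepsilon$ be compact. There are $T_0,\tau$ with the following property. Suppose $v_i\in A$, $g^{T_i}v_i\in A'$ and $T_i\ge T_0$ for $1\le i\le m$. Then there are a regular vector $p$ and times $s_1,\dots,s_{m+1}$ such that $s_{m+1}-s_1$ is a period of $p$ and*
$$|s_{i+1}-s_i-T_i|\le\tau,\qquad d(g^{s_i+t}p,g^tv_i)\le6\varepsilon\quad(0\le t\le T_i-1).$$

*Proof.* Cover $A$ by the images of finitely many compact subsets of $T^1X$, each entering through a single gate. Do the same for $A'$ with exits. We use only these sets and gates, and their $\Gamma$-translates.

Suppose $v$ enters through $(U,x,V)$ and $v'=g^Tv$ exits through $(U',x',V')$. By compactness and the definition of the cone topology, there is a uniform $T_0$ such that, for $T\ge T_0$:

- $V$ contains every $z\in\overline X$ for which $[\pi v,z]$ meets $B(\pi v',2\varepsilon)$;
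- $U'$ contains every $z\in\overline X$ for which $[\pi v',z]$ meets $B(\pi v,2\varepsilon)$.

In particular $B(\pi v,2\varepsilon)\subset U'$. So for $z\in\overline{V'}$, the geodesic $[\pi v,z]$ meets $B(x',\varepsilon)$, and hence $z\in V$. Together with the symmetric argument, this gives
$$\overline{V'}\subset V,\qquad\overline U\subset U'.$$

For each of the finitely many pairs consisting of an exit gate and an entrance gate, fix an element given by (2.2). Use these elements to place lifts of the $m$ segments one after another, followed by a second lift of the first segment. Write $(U_i,x_i,V_i)$ and $(U_i',x_i',V_i')$ for the gates of the $i$-th lift. The placement is made so that
$$U_{i+1}\cup V_i'=\overline X,\qquad d(x_i',x_{i+1})\le\tau_0,$$
where $\tau_0$ depends only on the finite list. The last lift, with its gates, is the image of the first under some $\beta\in\Gamma$. Extend the configuration to all $i\in\mathbb Z$ using powers of $\beta$. Then
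$$\overline{V_{i+1}}\subset V_i'\subset V_i,\qquad \overline{U_i}\subset U_i'\subset U_{i+1}.$$

In particular $\beta\ne1$. By Brouwer's theorem, $\beta$ fixes points $\xi\in\overline{V_1}$ and $\eta\in\overline{U_1}$. They lie in $\partial X$, because $\Gamma$ acts freely on $X$. Being fixed, $\xi$ lies in every $V_i$ and $V_i'$, and $\eta$ lies in every $U_i$ and $U_i'$.

The geodesic $c$ from $\eta$ to $\xi$ is regular. It is therefore unique, and so it is an axis of $\beta$. Choose times with $c(s_i)\in B(x_i,\varepsilon)$ and $c(s_{m+1})=\beta c(s_1)$. Since $c(s_i)\in U_i'$, there is $s_i'\ge s_i$ with $c(s_i')\in B(x_i',\varepsilon)$. Thus
$$|s_i'-s_i-T_i|\le4\varepsilon,\qquad |s_{i+1}-s_i'|\le\tau_0+2\varepsilon.$$
By convexity, $d(c(s_i+t),c_{v_i}(t))\le6\varepsilon$ on $[0,T_i]$. Take $p$ to be the projection of $\dot c(0)$, and $\tau=\tau_0+6\varepsilon$. ∎

*Proof of Theorem C.* Clearly $\mathcal P\subset\mathcal M(\mathcal R_w)$. By the ergodic decomposition, it suffices to approximate a finite convex combination $\mu=\sum a_i\mu_i$ of ergodic measures on $\mathcal R_w$, with all $a_i>0$.

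Fix $\varepsilon$. Lemma 3.1 and invariance give $\mu_i(\mathrm{In}_\varepsilon)=\mu_i(\mathrm{Out}_\varepsilon)=1$. Choose compact subsets $A,A'$ of these two sets that have positive measure for every $\mu_i$. Choose a $\mu_i$-generic $v_i\in A$ that visits $A'$ with positive asymptotic frequency. As $T\to\infty$, there are then times $T_i=a_iT+o(T)$ with $g^{T_i}v_i\in A'$.

Lemma 3.2 gives measures $\nu_T\in\mathcal P$ with
$$\limsup_{T\to\infty}\Big|\int f\,d\nu_T-\int f\,d\mu\Big|\le6\varepsilon\operatorname{Lip}(f)$$
for every bounded Lipschitz function $f$. This proves density. The space $\mathcal R_w$ is Polish by Lemma 3.1, so its ergodic measures form a $G_\delta$ [Pa, CS10]. ∎

## 4. Closed manifolds: proofs of Theorems D and A

**Lemma 4.1.** *If $M$ is closed of rank one, there is $R_0$ such that no $\mathrm{Sing}_\xi$ contains a ball of radius $R_0$.*

*Proof.* Fix $o\in X$. The sets $\{\xi:B(o,\rho)\not\subset\mathrm{Sing}_\xi\}$ are open and increase with $\rho$. By (F2) they cover the compact space $\partial X$, so one of them equals $\partial X$. Add $\operatorname{diam}M$ to that value of $\rho$. ∎

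*Proof of Theorem D.*

**(a) implies (b).** Given $v$, choose a regular vector $v_{v^+}(y)$ with $y$ close to $\pi v$. Its forward geodesic stays close to $c_v$. Do the same for $-v$, and recall that $\Omega=T^1M$.

**(b) implies (c).** By Lemma 3.1 and compactness, there are compact sets $A\subset\mathrm{In}_\varepsilon$ and $A'\subset\mathrm{Out}_\varepsilon$, and a number $S$, such that every orbit segment of length $S$ meets both. Take $T_0,\tau$ from Lemma 3.2.

Extend each prescribed segment at both ends, by times between $T_0+\tau+1$ and $T_0+\tau+1+S$, so that it starts in $A$ and ends in $A'$. Lemma 3.2 now shadows the original segments within $6\varepsilon$. The gaps between them are nonnegative and uniformly bounded.

**(c) implies (a).** Fix a regular vector $v_0$. Let $\varepsilon$ be less than the injectivity radius, and so small that the closed $\varepsilon$-ball about $v_0$ consists of regular vectors.

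Apply specification to the segment of length $0$ at $v_0$, followed by the segment of length $T$ at the projection of $v_\xi(x)$. Let $T\to\infty$. The gaps are bounded, so a limit orbit meets that ball and is regular. It has a lift $c$ with $d(c(t),\varphi_tx)\le\varepsilon$ for all $t\ge0$. Hence $c(0)\notin\mathrm{Sing}_\xi$ and $d(c(0),x)\le\varepsilon$.

**The sufficient conditions.** Suppose (a) fails, and take $\xi,L,E$ from Lemma 2.1. Flat strips cover $L$, so their union has nonempty interior. It remains to reach a contradiction when every flat strip lies in a flat plane.

In that case, for $x\in L$ and $y\in P_\xi(x)\setminus\{x\}$, the whole line through $x$ and $y$ lies in $P_\xi(x)$. By Lemma 2.1, each direction in $E(x)$ is a limit of directions of such lines. Since parallel sets are closed,
$$P_\xi(x)=\exp_xE(x)\qquad(x\in L).$$

Fix $x_0\in L$ and a small smooth open disc $\Sigma\subset L$ through $x_0$ with $T_{x_0}\Sigma=E(x_0)^\perp$. It is a point if $k=\dim X$. Chords of $\Sigma$ are nearly orthogonal to $E$, so each $P_\xi(x)$ with $x\in\Sigma$ meets $\Sigma$ only at $x$. These parallel sets are therefore pairwise disjoint.

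Thus $\exp:E|_\Sigma\to X$ is a continuous injection between topological manifolds of the same dimension. By invariance of domain, its image $O$ is open. Moreover, $O$ is $\varphi_t$-invariant and
$$P_\xi(x_0)\subset O\subset\mathrm{Sing}_\xi.$$

By (2.1), $\varphi_t\big(B(\varphi_{-t}x_0,R_0)\big)\subset O$ for large $t$. By invariance, $O$ contains a ball of radius $R_0$. This contradicts Lemma 4.1. ∎

**Higher rank.** Suppose $M$ is closed and not of rank one. By rank rigidity [Ba95, BS], $X$ is a product or a symmetric space of higher rank. In each case the flow on $T^1M$ has a nonconstant continuous first integral $f$:

- if $X$ has at least two de Rham factors, take the largest norm of a component of $v$;
- if $X$ is flat, take the distance to a fixed orbit of the finite holonomy group;
- if $X$ is irreducible symmetric, take the angle to the walls of the Weyl chambers.

Every limit of ergodic measures satisfies $\int f^2=(\int f)^2$, and the Liouville measure does not. So ergodic measures are not dense. The existence of $f$ also rules out specification.

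*Proof of Theorem A.* Only the rank one case remains. Let $v,w$ be orthonormal vectors tangent to a flat strip at an interior point $x$. The analytic map $(s,t)\mapsto\exp_x(sw+tv)$ is isometric and totally geodesic on an open set, hence on all of $\mathbb R^2$. So every flat strip lies in a flat plane. Apply Theorems D and C. ∎

## 5. Dimension three: constructing a product region

**Proposition 5.1.** *Let $M$ be a closed rank one three-manifold. If some $\mathrm{Sing}_{\xi_0}$ has nonempty interior, then $X$ contains a product region.*

A parallel set with nonempty interior contains a product region. We may therefore assume:

**(H)** Every parallel set has dimension at most two. In particular, each line lies in at most one maximal flat strip of lines parallel to it.

We will construct open sets foliated by flat strips of a fixed width and make that width maximal. Comparing two nearby sets of this kind will force the direction across the strips to be a parallel vector field. The use of a maximal width is inspired by an argument of Cao and Xavier for surfaces; see [CS14, §3].

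### Step 1. Slabs

A *slab of radius $r>0$* is a pair $(\xi,h)$ with the following properties:

- $h:X\to[-r,r]$ is 1-Lipschitz, constant on $\xi$-lines, and has a zero;
- every point of $D_h=\{|h|<r\}$ lies on an isometrically embedded strip $\sigma:[-r,r]\times\mathbb R\to X$ whose lines $\sigma(s,\cdot)$ are $\xi$-lines, with $h(\sigma(s,t))=s$.

By Arzelà–Ascoli, a sequence of slabs with radii tending to $r>0$ and with zeros in a fixed compact set subconverges to a slab of radius $r$.

We first show that slabs exist. Take $L$ and $E$ from Lemma 2.1. By (H), $k=2$. Choose a closed ball $\overline B(x_0,3r)\subset L$. Integrate a continuous unit section of $E$ orthogonal to $v_{\xi_0}$. This shows that every $\xi_0$-line meeting $B(x_0,r)$ is the middle line of a flat strip of width $4r$.

Choose $\gamma_j\in\Gamma$ such that $\gamma_j^{-1}\varphi^{\xi_0}_{-j}x_0$ is bounded, and put $F_j=\varphi^{\xi_0}_j\circ\gamma_j$. Along a subsequence, $\gamma_j^{-1}\xi_0\to\xi$ and the 1-Lipschitz maps $F_j$ converge locally uniformly to a map $F$. It satisfies $F\circ\varphi_t^\xi=\varphi_t^{\xi_0}\circ F$. By (2.1), $F$ takes its values in the strip $P_{\xi_0}(x_0)$. Let $h$ be the transverse coordinate of $F$, measured from $x_0$ and truncated to $[-r,r]$. It vanishes at every limit point of $\gamma_j^{-1}\varphi^{\xi_0}_{-j}x_0$.

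If $|h(y)|<r$, then for large $j$ the point $F_j(y)$ lies on the middle line of a strip of width $4r$. The preimage of that strip under $F_j$ is a flat strip through $y$ on which $F_j$ is isometric. A limit of these preimages is mapped isometrically by $F$, and it contains the required strip $\sigma$. So $(\xi,h)$ is a slab.

Since $D_h\subset\mathrm{Sing}_\xi$ contains a ball of radius $r$, Lemma 4.1 bounds the radii of slabs. By cocompactness the supremum is attained. **From now on, $r$ is this maximum and all slabs have radius $r$.**

Fix $r'<r$ and put $a=r-r'$. Constants $C$ may depend on $r'$, but not on the slab. For $|h(x)|\le r'$, let $n=\partial_s\sigma$ at $x$ and $p_\pm=\exp_x(\pm an)$. Bounded curvature gives
$$d(y,p_\pm)\le a\mp\langle n,\exp_x^{-1}y\rangle+Cd(x,y)^2.\tag{5.1}$$
Since $h$ is 1-Lipschitz and $h(p_\pm)=h(x)\pm a$, it follows that
$$|h(y)-h(x)-\langle n,\exp_x^{-1}y\rangle|\le Cd(x,y)^2.\tag{5.2}$$
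So $h$ is $C^{1,1}$ on $D_h$ and $\nabla h=n$. The local Lipschitz constants of $n$ are uniform on $\{|h|\le r'\}$.

Write $v=v_\xi$ and $b=b_\xi$. Complete $(v,n)$ to an oriented orthonormal frame $(v,n,e)$. This frame is parallel along each strip. Hence
$$\operatorname{Hess}b=\kappa\,e^*\otimes e^*\quad\text{with }\kappa\ge0.$$
The skew-symmetric curvature operator $R(v,n)$ kills $v$ and $n$. In dimension three this forces $R(v,n)=0$.

### Step 2. Maximal slabs match

*If $(\xi,h)$ and $(\xi,h')$ are slabs and $x\in D_h\cap D_{h'}$, then $h'=h$ or $h'=-h$ on the component of $D_h$ containing $x$.*

By (H), $n'=\pm n$ on $D_h\cap D_{h'}$. Choose the sign of $h'$ so that $n'(x)=n(x)$. Let $Y$ be the component through $x$ of $\{h=h(x)\}$. It is a properly embedded $C^1$ surface made of $\xi$-lines, and it separates $X$. The function $h'$ is locally constant on $Y\cap D_{h'}$. Hence it is constant on $Y$, and $n'=n$ there.

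Let $f$ be the signed distance to $Y$. Since $h$ and $h'$ are 1-Lipschitz, $f(\exp_y(sn))=s$ for all $y\in Y$ and all $s$ in
$$I=\big([-r,r]-h(x)\big)\cup\big([-r,r]-h'(x)\big).$$
Every point where $f$ takes a value in $I$ has this form, as one sees by taking a nearest point of $Y$. So $f$, truncated to $I$ and recentred, defines a slab of radius $|I|/2$. Maximality gives $h(x)=h'(x)$. The set where $h=h'$ and $n=n'$ is open and closed in $D_h$, which proves the claim.

By compactness we obtain a uniform version. For each $r'<r$ there is a nondecreasing function $\omega$, with $\omega(\theta)\to0$ as $\theta\to0$, such that the following holds. If two slabs $(\xi,h)$ and $(\xi',h')$ satisfy $|h(x)|,|h'(x)|\le r'$, then for one choice of the sign of $h'$,
$$|h-h'|+|n-n'|\le\omega(|v-v'|)\quad\text{at }x.\tag{5.3}$$

### Step 3. Distinct slabs come arbitrarily close

Let $\mathcal L$ be the set of vectors $v_\xi(x)$ such that $|h(x)|<r/2$ for some slab $(\xi,h)$. Suppose that distinct vectors of $\mathcal L$ with the same footpoint make angles bounded away from zero.

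Then the fibres of $\mathcal L\to X$ have bounded cardinality. For each $\xi$ that occurs, the footpoints form a nonempty open set $O_\xi$, so only countably many $\xi$ occur. The volumes of the sets $O_\xi$ therefore define a finite measure on $\mathcal L/\Gamma$.

The map $g^1$ is a bijection of this space, with Jacobian $\exp\big(-\int_0^1\kappa\circ\varphi_t\,dt\big)\le1$. Hence $\kappa=0$ on each $O_\xi$. So $v_\xi$ is parallel on the open $\varphi_t$-invariant set $O_\xi$. Nearby $\xi$-lines in it are then parallel, contradicting (H).

After translating by $\Gamma$ and using Step 2, we thus obtain slabs
$$(\xi_j,h_j)\to(\xi,h_\infty),\qquad(\xi_j',h_j')\to(\xi,h_\infty'),\qquad \xi_j\ne\xi_j',$$
with $h_\infty=h_\infty'$ on a component $D$ of $D_{h_\infty}$. We will show that $D$ is a product region.

### Step 4. A curvature component vanishes

For any slab, consider the positive semidefinite form
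$$Q(w,w')=-\langle R(e,w)w',e\rangle$$
on the plane spanned by $v$ and $n$. We claim that $Q(v,n)=0$ on $D$.

Suppose $Q(v,n)\ne0$ at $y\in D$. Then $Q(v,v)>0$ at $y$. This implies $\kappa(y)>0$. Indeed, otherwise the convex nonincreasing function $|d\varphi_t(e)|$ would be constant for $t\ge0$, forcing $Q(v,v)=0$.

Choose a small $\rho>0$ with $\overline B(y,3\rho)\subset D$. Choose $r'<r$ larger than the maximum of $|h_\infty|$ on this ball. Take $j$ large and drop the index, so that unprimed symbols refer to $(\xi_j,h_j)$ and primed symbols to $(\xi_j',h_j')$. Put
$$\theta=|v-v'|>0,\qquad\Delta=h-h'.$$
On $B(y,3\rho)$, the quantities $\theta$, $\Delta$ and $|n-n'|$ tend uniformly to zero as $j\to\infty$. On the same ball, $\kappa\ge c_0$ and $|Q(v,n)|\ge c_0$ for some $c_0>0$. All constants below are independent of $j$.

By convexity of Busemann functions, $\theta$ does not increase when one moves backward along a $\xi$-line or a $\xi'$-line.

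**First estimate.** We show that
$$|\Delta|\le C\theta^2\quad\text{on }B(y,2\rho).\tag{5.4}$$

Fix $z$ in this ball and put $q_t=\varphi^{\xi'}_{-t}z$ for $t\ge0$. The function $h'$ is constant along this ray. For large $j$, (5.3) and continuity in $t$ show that $|h(q_t)|$ stays below $r'$ and that the sign in (5.3) never changes. Thus
$$|\Delta(q_t)|\le\omega(\theta(q_t))\le\omega(\theta(z)).\tag{5.5}$$

Let $x_t$ be the point of the ray $[q_t,\xi)$ with $b(x_t)=b(z)$. It depends continuously on $t$ and equals $z$ at $t=0$. Put
$$d_t=d(x_t,z),\qquad m_t=|h(x_t)-h(z)|=|\Delta(q_t)-\Delta(z)|.$$
We claim that, for a sufficiently small fixed $\rho_0\in(0,\rho)$,
$$d_t\le\rho_0\quad\Longrightarrow\quad d_t\le C(\theta(z)+m_t).\tag{5.6}$$

We may assume $d_t>2m_t$. Let $w$ be the unit tangent of the segment $[x_t,z]$. By the mean value theorem and the Lipschitz bounds on $v$ and $n$, we have
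$$|\langle w,v\rangle|\le Cd_t,\qquad|\langle w,n\rangle|\le\tfrac12+Cd_t$$
along the segment. Hence $\langle w,e\rangle^2\ge1/2$, and so $\operatorname{Hess}b(w,w)\ge c_0/2$.

The convex function $b+d(q_t,\cdot)$ attains its minimum at $x_t$, and its gradient at $z$ is $v'-v$. Therefore $c_0d_t/2\le\theta(z)$. This proves (5.6).

By (5.5), for large $j$ the bound $C(\theta(z)+m_t)$ is less than $\rho_0$ for all $t$. By continuity, $d_t<\rho_0$ for all $t$. So the angle subtended by $[x_t,z]$ at $q_t$ tends to zero as $t\to\infty$. That is, $\theta(q_t)\to0$, and then (5.5) gives $\Delta(q_t)\to0$.

Let $x$ be a limit point of $x_t$ as $t\to\infty$. Then
$$h(x)=h'(z)=\lim_{t\to\infty}h(q_t),\qquad d(x,z)\le C\big(\theta(z)+|\Delta(z)|\big).$$
The $\xi$-line through $x$ is backward asymptotic to the ray $(q_t)$. So are the two parallel lines $\ell_\pm$ through $p_\pm=\exp_x(\pm an)$.

The functions $d(q_t,\ell_\pm)$ are convex and bounded, hence nonincreasing. Their limits are at least $a$, because $h$ is 1-Lipschitz and equals $h(x)\pm a$ on $\ell_\pm$. Thus $d(z,p_\pm)\ge a$.

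Now (5.1) gives $|\langle n(x),\exp_x^{-1}z\rangle|\le Cd(x,z)^2$. By (5.2),
$$|\Delta(z)|=|h(z)-h(x)|\le Cd(x,z)^2\le C\big(\theta(z)^2+\Delta(z)^2\big).$$
Since $\Delta(z)$ is small, (5.4) follows.

**Second estimate.** We show that
$$|\langle n',v\rangle|\le C\theta^2\quad\text{on }B(y,\rho).\tag{5.7}$$

Fix $z$ in this ball, and restrict $\Delta$ to the segment $\varphi_t^\xi z$, $-\rho\le t\le0$. On it $\theta\le\theta(z)$, and
$$\dot\Delta=-\langle n',v\rangle=-\langle n',v-v'\rangle.$$
The field $n'$ is Lipschitz and is parallel along $\xi'$-lines. So $|\nabla_vn'|\le C\theta$ almost everywhere on the segment. Also $\nabla_vv=0$, and $\nabla_vv'$ is a multiple of $e'$, hence orthogonal to $n'$.

It follows that $|\ddot\Delta|\le C\theta(z)^2$ almost everywhere. By (5.4), $|\Delta|\le C\theta(z)^2$ on the segment. Taylor's formula gives $|\dot\Delta(0)|\le C\theta(z)^2$, which is (5.7).

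**The contradiction.** By (5.7), $|\langle e',v\rangle|\ge\theta/2$ on $B(y,\rho)$ for large $j$. Insert the identity
$$v'\wedge n'=\langle e',e\rangle\,v\wedge n+\langle e',v\rangle\,n\wedge e+\langle e',n\rangle\,e\wedge v$$
into $\langle R(v',n')v,e\rangle=0$, and use $R(v,n)=0$. This gives
$$\langle e',n\rangle\,Q(v,v)=\langle e',v\rangle\,Q(v,n).$$
Hence $|\langle e',n\rangle|\ge c_1\theta$ for some $c_1>0$.

Follow the integral curve of $e'$ from $y$ for length $\rho$. Along it the derivative of $\Delta$ is $\langle e',n\rangle$. So $\Delta$ is strictly monotone, and by (5.4) its derivative has absolute value at least $c_2\sqrt{|\Delta|}$ for some $c_2>0$.

Therefore $\operatorname{sgn}(\Delta)\sqrt{|\Delta|}$ changes by at least $c_2\rho/2$ along the curve. This contradicts the uniform convergence of $\Delta$ to zero. So $Q(v,n)=0$ on $D$.

### Step 5. The field $n$ is parallel on $D$

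All notation now refers to the limit slab. Put $\psi_\infty(x)=\lim_{t\to\infty}|d\varphi_t(e(x))|$. We first show that $\psi_\infty=0$ almost everywhere on $D$.

Let $I$ be a short integral arc of $e$. Both $b$ and $h$ are constant on $\varphi_tI$, so this is again an integral arc of $e$. Its length decreases to $\int_I\psi_\infty$. These short arcs have uniformly bounded curvature. So if the integral were positive, the distance between their endpoints would decrease to a small positive limit.

Translating by $\Gamma$ and passing to a limit, we would obtain a slab containing two distinct nearby parallel lines with the same value of $h$. This is impossible: by (H) both lines lie in one strip of the slab, where $h$ is the transverse coordinate. Hence $\int_I\psi_\infty=0$. Fubini's theorem for the flow of the Lipschitz field $e$ now gives $\psi_\infty=0$ almost everywhere.

Let $x\in D$ be a point where $n$ is differentiable and $\psi_\infty(x)=0$. We have $\nabla_vn=\nabla_nn=0$. Also $\nabla_en$ is orthogonal to $n$, and it is orthogonal to $v$ because $\nabla_ev=-\kappa e$. So $\nabla_en=\lambda e$ at $x$ for some $\lambda$.

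Let $x(\tau)$ be the integral curve of $e$ through $x$, and consider the flat strips
$$\sigma_\tau(s,t)=\exp_{x(\tau)}(sn+tv),\qquad |s|<r-|h(x)|.$$
The field $J=\partial_\tau\sigma_\tau|_{\tau=0}$ is smooth in $(s,t)$. It is a Jacobi field along every straight segment of the strip $\sigma_0$. Since $h\circ\sigma_\tau$ and $b\circ\sigma_\tau$ do not depend on $\tau$, we have $J=\psi e$ for a smooth function $\psi$.

The Jacobi equation says that $\operatorname{Hess}\psi=\psi Q$. By Step 4, $\partial_t\partial_s\psi=0$. Hence $\partial_s\psi(0,t)=\partial_s\psi(0,0)=\lambda$ for all $t$. On the other hand, $\partial_s\sigma_\tau(0,t)=n(\sigma_\tau(0,t))$, so the uniform Lipschitz bound on $n$ gives
$$|\lambda|=|\partial_s\psi(0,t)|\le C|\psi(0,t)|=C|d\varphi_t(e(x))|\longrightarrow0.$$

So the locally Lipschitz field $n$ has $\nabla n=0$ almost everywhere, and it is therefore parallel on $D$. The surface $Y=D\cap\{h=0\}$ is totally geodesic and closed in $X$, hence complete. The flow of $n$ gives an isometry $(-r,r)\times Y\to D$. This proves Proposition 5.1. ∎

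## 6. Dimension three: product regions obstruct density

**Proposition 6.1.** *If a closed rank one three-manifold has a product region, then ergodic measures are not dense in $\mathcal M(T^1M)$.*

As in [CS11] and [Me1], the mechanism is that a regular geodesic drifts across a product at constant speed. Here we assume neither that the region contains a closed geodesic nor that its image in $M$ is embedded.

Suppose that ergodic measures are dense. We will derive a contradiction.

**Lemma 6.2.** *Under this assumption, for every nonempty compact invariant set $K$ there are regular vectors $u_j$ with $d(u_j,K)\to0$ and the following property. For any $\theta_j>0$ and $r>0$, along a subsequence,*
$$d(g^{s/\theta_j}u_j,K)\to0\quad\text{for almost every }s\in[0,r].$$

*Proof.* The measures charging the regular set form an open dense subset of $\mathcal M(T^1M)$. So there are ergodic measures $\mu_j$ carried by the regular set that converge to a measure on $K$. For $f=d(\cdot,K)$ we have $\int f\,d\mu_j\to0$. The maximal ergodic theorem gives regular vectors $u_j$ with
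$$\sup_{T>0}\frac1T\int_0^Tf(g^tu_j)\,dt\longrightarrow0.$$
Letting $T\to0$ gives $f(u_j)\to0$. Taking $T=r/\theta_j$ shows that the functions $s\mapsto f(g^{s/\theta_j}u_j)$ tend to zero in $L^1[0,r]$. ∎

### Case 1. There is a product region with $\dim Y=2$

Consider the complete totally geodesic surfaces $Y$ whose $r$-neighbourhood is a product $(-r,r)\times Y$. This property passes to limits. The possible values of $r$ are bounded, since otherwise $X$ would split. Fix the maximal $r$, and call the corresponding surfaces *walls*. No wall is a level $\{s\}\times Y$ of another wall with $0<|s|<r$, because the union of their neighbourhoods would be a wider product.

We claim that the walls form a locally finite family. Otherwise some walls $Y_j\ne Y$ converge to a wall $Y$. The convex function $d(\cdot,Y)$ is unbounded on $Y_j$ for large $j$, for otherwise it would be constant and $Y_j$ would be such a level. So there is $y_j\in Y_j$ with $d(y_j,Y)=r/2$.

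The two product neighbourhoods are convex. On their intersection the two parallel normal fields make a constant angle, which tends to zero. Translate $y_j$ into a compact set and pass to a limit. We obtain a wall that is the level at distance $r/2$ from another wall, a contradiction.

By local finiteness, the stabilizer of a wall $Y$ acts cocompactly on $Y$. So $Y$ contains the lift $c$ of a closed geodesic. Apply Lemma 6.2 to the corresponding periodic orbit $K$. Choose lifts $u_j$ converging, along a subsequence, to a vector tangent to $c$.

Let $\theta_j\to0$ be the norm of the component of $u_j$ along $(-r,r)$. It is positive because $u_j$ is regular. For $0<s<r$, the vector $g^{s/\theta_j}u_j$ lies at distance $s+o(1)$ from $Y$, and its angle with the levels tends to zero.

Translate these vectors into a compact set by the stabilizer of $Y$ and pass to limits. For almost every $s\in(0,r)$, we find a $\Gamma$-translate of $c$ that is tangent to $\{\pm s\}\times Y$, and hence contained in it. This is impossible because $\Gamma$ is countable.

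### Case 2. There is a product region with $\dim Y=1$

Put $\delta(v)=d(\pi v,X\setminus P(v))$. This is a finite, upper semicontinuous, flow-invariant function on $T^1M$, and it is not identically zero. It is constant on each minimal set, and positive on some minimal set.

Let $K$ be any minimal set on which $\delta=r>0$. Let $\widehat K$ be a minimal set over $K$ for the parallel transport of orthonormal frames $(v,e_1,e_2)$ along geodesics. For $w\in\mathbb R^2$ with $|w|<r$, let $\Phi_w$ send such a frame to the vector parallel to $v$ based at $\exp(w_1e_1+w_2e_2)$. This map is continuous and commutes with the flows. So $K_w=\Phi_w(\widehat K)$ is a minimal set.

Take $u_j$ from Lemma 6.2, and frames in $\widehat K$ whose first vectors $v_j$ satisfy $d(u_j,v_j)\to0$. Lift them to $P(v_j)=Z_j\times\mathbb R$. The $Z_j$-component of $u_j$ has norm $\theta_j\to0$, and $\theta_j>0$ because $u_j$ is regular. Along a subsequence its direction, read in the frame, tends to a unit vector $w\in\mathbb R^2$.

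The product structure gives $d(g^{s/\theta_j}u_j,K_{sw})\to0$ for $0\le s<r$. So $K_{sw}$ meets $K$ for almost every $s$. By minimality and continuity,
$$K_{sw}=K\qquad(0\le s<r).\tag{6.1}$$

Now fix a lift $v$ of a vector in one such minimal set, and write $P(v)=Z\times\mathbb R$. Identify points of $Z$ with the corresponding vectors parallel to $v$, so that $\delta=d(\cdot,\partial Z)$ on $Z$.

If $z\in\operatorname{int}Z$ projects into a minimal set, then so does every point of $B(z,\delta(z))$, by the construction of the sets $K_w$. By connectedness, every point of $\operatorname{int}Z$ projects into a minimal set. Applying (6.1) to that set, and viewing it from the parameter $s=r/2$, we obtain:

> Every $z\in\operatorname{int}Z$ is the midpoint of an open geodesic segment of length $\delta(z)$ on which $\delta$ is constant.

Such a segment is orthogonal to every shortest segment from $z$ to $\partial Z$. Since $\dim Z=2$, its direction is unique. These segments therefore extend to complete geodesics $\ell_z$, which partition $\operatorname{int}Z$ and on each of which $\delta$ is constant.

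Choose $z$ in the interior of a shortest segment $[z_1,p]$ from an interior point $z_1$ to $\partial Z$. Call the side of $\ell_z$ containing $z_1$ the negative side. For $y\in\ell_z$, a shortest segment from $y$ to $\partial Z$ is perpendicular to $\ell_z$. We claim that it leaves on the positive side.

Otherwise, the geodesics of the partition through its points near $y$ would lie on the negative side and have $\delta<\delta(z)$. Being disjoint from $\ell_z$, they converge to $\ell_z$ as these points tend to $y$. They would thus cross $[z_1,z)$, where $\delta>\delta(z)$. This proves the claim.

Hence $\delta=\delta(z)-d(\cdot,\ell_z)$ on the positive side of $\ell_z$, up to distance $\delta(z)$. The geodesics of the partition in that region are therefore parallel to $\ell_z$. So $Z$ contains a flat strip, and $X$ contains a product of an interval with $\mathbb R^2$. Case 1 now gives a contradiction. This proves Proposition 6.1. ∎

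*Proof of Theorem B.* If $M$ has higher rank, then $X$ is a product, since no irreducible symmetric space of higher rank has dimension three. Both $\mathcal P$ and $\Omega_{NF}$ are then empty, and by §4 all five statements fail.

Suppose $M$ has rank one. Statements (3) and (4) are equivalent by Theorem D. Theorem C shows that (4) implies (2). Statement (2) implies (1) because the ergodic measures form a $G_\delta$. Proposition 6.1 shows that (1) implies (5). Proposition 5.1 and Theorem D show that (5) implies (4). ∎

## 7. Proof of Theorem E

We modify Heintze's example. Take an orientable finite-volume hyperbolic three-manifold with one cusp. Write the cusp as $(-\infty,4]\times\mathbb T^2$ with metric $ds^2+e^{2s}(dx^2+dy^2)$. Rotate the axes so that the lines in the $y$-direction are dense in $\mathbb T^2$.

Choose smooth positive even functions $A,B$ on $[-4,4]$, both equal to $e^{|s|}$ for $|s|\ge3$, such that:

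- $A''>0$ everywhere;
- $B$ is constant on $[-1,1]$, and $B''>0$ for $|s|>1$.

Such functions are obtained by concentrating most of the mass of the second derivative near $|s|=3$.

Remove $\{s<3\}$ from two copies of the hyperbolic manifold. Join them by $[-3,3]\times\mathbb T^2$ with the metric
$$ds^2+A(s)^2dx^2+B(s)^2dy^2.$$
The curvature operator of this metric is diagonal, with eigenvalues $-A''/A$, $-B''/B$ and $-A'B'/(AB)$. The resulting closed manifold $M$ is therefore nonpositively curved, and it is negatively curved outside $\{|s|\le1\}$. Every geodesic that is not contained in $\{|s|\le1\}$ is regular.

Each lift of $\{|s|\le1\}$ is a product $Z\times\mathbb R_y$, where $Z$ is the negatively curved strip $[-1,1]\times\mathbb R_x$ with metric $ds^2+A^2dx^2$. The only complete geodesic of $Z$ is its core $\{s=0\}$. So the singular vectors are exactly those tangent to the flat torus $\mathbb T_0=\{s=0\}$, and those in the directions $\pm\partial_y$ over $\{|s|\le1\}$. All of them bound flat strips. Hence $\Omega_{NF}$ is the regular set, which is open.

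Let $\mu_\alpha$ be normalized Lebesgue measure on $\mathbb T_0$, lifted to the constant unit vector field at angle $\alpha$ from $\partial_y$.

For $0<\alpha<\pi$, a vector $v$ of this field has a nonzero component along the core of $Z$. Replace the core ray by an asymptotic ray of $Z$ that starts at a nearby point off the core, keeping the speeds in both factors. This gives a regular vector whose forward geodesic stays as close to $c_v$ as we wish. The same applies to $-v$. Thus $\mu_\alpha(\mathcal R_w)=1$, and $\mu_\alpha\in\overline{\mathcal P}$ by Theorem C.

Letting $\alpha\to0$ gives $\mu_0\in\overline{\mathcal P}$. The measure $\mu_0$ is ergodic because the $y$-direction is irrational.

Finally, let $v$ be a lift of a vector in the support of $\mu_0$. A geodesic that eventually stays within distance $1/2$ of $c_v$ is asymptotic to $c_v$ and meets $Z\times\mathbb R$. It is therefore one of the lines $\{z\}\times\mathbb R$, and it bounds a flat strip. So $v$ is not weakly regular, and $\mu_0(\mathcal R_w)=0$. ∎
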